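\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
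\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Formal degrees over dyadic fields]{Formal degrees of supercuspidal $L$-packets over dyadic fields: reduction to characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a split simply connected semisimple group over a $p$-adic field.
We prove a local trace formula for the product of two Galois involutions, which yields a Brauer relation for formal degrees of supercuspidal representations under biquadratic base change.
Assuming the local Langlands correspondence with its character identities, we deduce that the formal degree conjecture for all supercuspidal $L$-parameters over all dyadic fields follows from the case of fields close to characteristic two.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be a split simply connected semisimple group with dual group $\hat\G$, and let $F$ be a finite extension of $\Q_p$.
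An $L$-parameter is \textit{supercuspidal} if it is a continuous homomorphism $\phi\colon W_F\to\hat\G$ whose centralizer $S_\phi$ is finite.
Its image is then finite as well.
The local Langlands conjecture attaches to $\phi$ a packet of supercuspidal representations $\pi_{\phi,\rho}$ of $\G(F)$, indexed by $\rho\in\Irr(S_\phi)$.
The \textit{formal degree conjecture} of Hiraga--Ichino--Ikeda (\cite{HII}) predicts that
\begin{equation}\label{eq:HII}
d(\pi_{\phi,\rho})=\frac{\dim\rho}{|S_\phi|}\,\gamma(\phi),
\qquad
\gamma(\phi):=|\gamma(0,\Ad\circ\phi,\psi)|.
\end{equation}

This formula is one of the few available links between a wildly ramified parameter and its packet.
For example, it is the input by which Henniart--Oi (\cite{HO}) identify the parameters of the simple supercuspidal representations of $\Sp_{2n}$ over dyadic fields.
It is known for the classical groups (\cite{ILM,BP21,BP25}) and for regular supercuspidal representations (\cite{Sch}); see \cite{Tak} for $G_2$.
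The proofs for classical groups rest on a comparison with general linear groups, and the proof for regular supercuspidal representations rests on tameness.
Neither is available for a group such as $E_8$ when $p=2$.

One would like to move the problem to positive characteristic, where geometric methods apply to every group.
The theory of close fields (\cite{Del,Kaz}) does this only when the absolute ramification index of $F$ is large compared with the depth of $\phi$.
For this reason it carries general theorems from characteristic $0$ to characteristic $p$ (see \cite{AK} for the formal degree conjecture), but not in the other direction.
The aim of this paper is to go in the other direction when $p=2$, with no restriction on the depth or on the type of $\G$.

Our first result is unconditional and holds for every $p$.
We state it here for packets with one element, such as those found in \cite{HO}.
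Here $N$ denotes the norm map of base change.

\begin{thm}\label{thm:intro-Brauer}
Let $K/F$ be a biquadratic extension with group $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}$, and put $E_i=K^{\sigma_i}$.
Let $\pi$, $\pi_i$ and $\Pi$ be irreducible supercuspidal representations of $\G(F)$, $\G(E_i)$ and $\G(K)$, the characters of $\pi$ and $\pi_i$ being stable.
Suppose that
\begin{itemize}
\item $\Pi$ extends to $\G(K)\rtimes\Gamma$ with character $\Theta_{\pi_i}\circ N$ on $\G(K)\sigma_i$ for each $i$, and
\item $\pi_3$ extends to $\G(E_3)\rtimes\Gal(E_3/F)$ with character $\Theta_\pi\circ N$ on the nontrivial coset.
\end{itemize}
Then
\[
d(\Pi)\,d(\pi)^2=d(\pi_1)\,d(\pi_2)\,d(\pi_3).
\]
\end{thm}

This is the relation which \eqref{eq:HII} and the inductivity of $\gamma$-factors predict.
Theorem \ref{thm:Brauer} gives a version for arbitrary supercuspidal packets.
That version, like the next theorem, assumes Hypothesis \ref{hyp}, which says that supercuspidal packets exist and satisfy a weak form of the expected character identities.
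Formal degrees and $\gamma$-factors do not appear in the hypothesis.

Our main result is the following:

\begin{thm}\label{thm:intro-main}
Let $p=2$ and assume Hypothesis \ref{hyp}.
Suppose that
\begin{itemize}
\item[$(\ast)$]
for each power $q$ of $2$ and each $m$, there is $e(q,m)$ such that \eqref{eq:HII} holds for the supercuspidal parameters of depth at most $m$ over the dyadic fields with residue field $\F_q$ and absolute ramification index at least $e(q,m)$.
\end{itemize}
Then \eqref{eq:HII} holds for every supercuspidal parameter of $\G$ over every dyadic field.
\end{thm}

If the correspondence is compatible with close fields, then $(\ast)$ is equivalent to the same conjecture over the fields $\F_q(\!(t)\!)$ of characteristic $2$ (Corollary \ref{cor:char2}).

The proof runs as follows.
The conjugacy class of a Galois involution acts on a supercuspidal representation by a scalar, and base change expresses this scalar through formal degrees.
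We compute the product of two such scalars as an integral of a twisted character over orbits of pairs of involutions (Theorem \ref{thm:TF}).
Over $\overline F$, a pair of involutions is a $\G$-local system on a circle.
The circle has four edges for $(\sigma_1,\sigma_2)$, and two edges for the involution of $E_3/F$ taken twice.
The two spaces of orbits therefore carry the same measure, and this gives the Brauer relation.

For larger packets the relation comes out summed over all extensions of a parameter from $W_{E_3}$ to $W_F$.
We separate the terms by varying the quadratic extension.
When $p=2$, quadratic extensions can be wildly ramified, so repeated use of the relation makes the ramification index large compared with the depth.
This needs a large residue field, a condition which we remove by congruences for unramified base change.

\begin{rem}
\begin{enumerate}
\item
We do not prove \eqref{eq:HII} for the exceptional groups.
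Theorem \ref{thm:intro-main} is a reduction, and neither Hypothesis \ref{hyp} nor $(\ast)$ is established here.
For odd $p$ the same strategy would need the Brauer relation of $(\Z/p)^2$, which our method does not give.
\item
For tori, \eqref{eq:HII} amounts to a formula for the volume of the N\'eron model.
Artin induction and close fields both appear in the work of Chai--Yu on N\'eron models of tori (\cite{CY}).
\item
Theorem \ref{thm:TF} is a companion of the trace formula of Beuzart-Plessis for Galois pairs (\cite{BP18}), where the character is integrated over the fixed subgroup instead.
Our proof uses ideas of Harish-Chandra (\cite{HC}) and Arthur (\cite{Art88,Art91}).
A matching of orbits of the kind used in Section \ref{subsec:orbits} occurs in the twisted relative trace formula of Getz--Wambach (\cite{GW}).
The congruence in Section \ref{subsec:unram} is of the type familiar from the Glauberman correspondence.
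\end{enumerate}
\end{rem}

In Section \ref{sec:pairs}, we describe the orbits of pairs of Galois involutions.
Section \ref{sec:TF} contains the trace formula and the proof of Theorem \ref{thm:intro-Brauer}.
In Section \ref{sec:BC}, we apply the trace formula to $L$-packets.
Theorem \ref{thm:intro-main} is proved in Section \ref{sec:red}.

\medbreak
\noindent\textbf{Notations.}\quad
For a $p$-adic field $L$, we write $q_L$ for the cardinality of its residue field and $e_L$ for its absolute ramification index.
We extend the absolute value of $F$ to $\overline F$ and fix a nontrivial character $\psi$ of $F$.
On a finite extension $L$ we use $\psi\circ\Tr_{L/F}$ and its self-dual measure.
We give $\G(L)$ the measure attached to an invariant volume form $\omega$ generating the top forms of the Chevalley model over $\Z$.
Tori are measured by $\bigwedge d\log\chi_i$, where $(\chi_i)$ is a basis of the geometric characters.
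The validity of \eqref{eq:HII} does not depend on $\psi$.
The depth of a parameter is the infimum of the $x\geq0$ such that it is trivial on the upper ramification group $W_F^x$.

We let $\mfc$ be the quotient of $\G$ by conjugation and $\Delta$ the Weyl discriminant on $\mfc$.
A stable class function on the regular set of $\G(L)$ is viewed as a function on $\mfc(L)$.
We use freely Kneser's theorem that $H^1(L,\G)=1$.

\section{Pairs of Galois involutions}\label{sec:pairs}

\subsection{Twisted formal degrees}\label{subsec:degrees}
Let $K/F$ be a finite abelian extension with group $\Gamma$.
We put $G:=\G(K)$ and $\tilde G:=G\rtimes\Gamma$.
If $\sigma\in\Gamma$ has order $n$ and $y\in G\sigma$, the \textit{norm} $Ny\in\mfc(K^\sigma)$ is the image of $y^n\in G$.
We call $y$ \textit{regular} if $\Delta(Ny)\neq0$, and \textit{elliptic} if moreover its centralizer in $G$ is compact.
The \textit{stable class} of a regular $y$ is its fiber under $N$.

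By Kneser's theorem,
\[
X_\sigma:=\{x\in G\sigma\mid x^n=1\}
\]
is a single closed $G$-conjugacy class.
It is isomorphic to $\G(K^\sigma)\backslash G$, and we give it the quotient measure.

Let $\Pi$ be an irreducible unitary representation of $\tilde G$ whose restriction to $G$ is supercuspidal.
Its character $\Theta_\Pi$ is locally constant on the regular set (\cite{Clo}).
Take a unit smooth vector $w$, let $d_{\tilde G}$ be the formal degree of $\Pi$ on $\tilde G$, and put
\begin{equation}\label{eq:f}
f(x):=d_{\tilde G}\sum_{\tau\in\Gamma}\lan\Pi(\tau^{-1}x\tau)w,w\ran,
\qquad
d_\sigma(\Pi):=\int_{X_\sigma}f(x)\,dx.
\end{equation}
The function $f$ has compact support.
If $\Pi|_G$ is irreducible, then $d_1(\Pi)$ is its formal degree.
Schur's relations give
\begin{equation}\label{eq:Schur}
\tr\Pi(\varphi)=\int_G\int_{\tilde G}\varphi(y)f(g^{-1}yg)\,dy\,dg
\qquad(\varphi\in C_c^\infty(\tilde G)).
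\end{equation}

\begin{lem}\label{lem:const}
Put $L=K^\sigma$, let $\varpi$ be a uniformizer of $L$, and let $Y\in\mathrm{Lie}(\G)(L)$ be regular elliptic.
For large $j$, the value $\Theta_\Pi(\exp(\varpi^{2j}Y)\sigma)$ is a polynomial in $q_L^j$.
Its constant term is $C_L\,d_\sigma(\Pi)$, where $C_L\neq0$ depends only on $\G(L)$ and its measure.
\end{lem}

\begin{proof}
By \eqref{eq:Schur}, $\Theta_\Pi(y)=\int_Gf(g^{-1}yg)\,dg$ for elliptic $y$.
By semisimple descent at $\sigma$, for small $Y$ the value at $\exp(Y)\sigma$ is $\int_{\G(L)}f^\flat(h^{-1}Yh)\,dh$.
Here $f^\flat$ is a test function on the Lie algebra with $f^\flat(0)=d_\sigma(\Pi)$.
When $Y$ is multiplied by $\varpi^{2j}$, the Shalika germ of a nilpotent orbit of dimension $k$ is multiplied by $q_L^{jk}$.
The germ of the zero orbit is $\pm1/d(\mathrm{St})$, independently of $Y$ (\cite{Rog}).
\end{proof}

\subsection{Orbits of pairs}\label{subsec:orbits}
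From here to the end of Section \ref{sec:TF}, we fix a quadratic extension $E/F$.
We suppose that either $K=E$, or $K$ is a biquadratic extension of $F$ containing $E$.
Let $\theta_1,\theta_2$ be the elements of $\Gamma$ which are nontrivial on $E$, so that $\theta_1=\theta_2$ if $K=E$.
Then $\theta:=\theta_1\theta_2$ generates $\Gal(K/E)$, of order $n\in\{1,2\}$.
We put
\[
X_i:=X_{\theta_i},\qquad H:=\G(K^{\theta_1}),\qquad \mathcal Y:=\theta_1X_2\subset G\theta.
\]
The $G$-orbits on $X_1\times X_2$ correspond to the $H$-orbits on $\mathcal Y$.

If $y=x_1x_2$ with $x_i\in X_i$, then $x_iyx_i^{-1}=y^{-1}$.
Hence $Ny$ is an $F$-point of
\[
\mfc^-:=\{c\in\Res_{E/F}\mfc\mid \bar c=c^{-1}\},
\]
where $c\mapsto c^{-1}$ is induced by inversion on $\G$.
This variety is an $F$-form of $\mfc$.
Let $\omega_\mfc$ be the volume form on $\mfc$ whose pullback to a maximal torus is $\Delta^{1/2}\bigwedge d\log\chi_i$.
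We put $\nu:=|\Delta|^{1/2}|\omega_\mfc|$, a measure on $\mfc^-(F)$.

The centralizers of regular semisimple elements of $\G$ descend to a family of tori $J_c$ over the regular part of $\mfc$, with $J_{c^{-1}}=J_c$.
For regular $c\in\mfc^-(F)$, the $E$-torus $J_c$ is thus identified with its Galois conjugate, and so descends to an $F$-torus $T_c$.
We write $\mfc^-_{\mathrm{an}}$ for the set of regular $c$ such that $T_c$ is anisotropic.
Note that $\nu$ and $T_c$ depend on $E$ but not on $K$.

\begin{prop}\label{prop:orbits}
\begin{enumerate}
\item
If $y\in\mathcal Y$ is regular with norm $c$, then its centralizer in $G$ is $T_c(E)$, and $\theta_1$ acts on it by Galois conjugation.
Its centralizer in $H$ is $T_c(F)$.
\item
The number of $H$-orbits in $\mathcal Y$ above a regular $c$ is $0$ or $|H^1(F,T_c)|$.
It is nonzero if $c\in\mfc^-_{\mathrm{an}}$.
\item
For an integrable function $\varphi$ on $\mathcal Y$,
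\[
\int_{\mathcal Y}\varphi=\int_{\mfc^-(F)}\sum_{y\mapsto c}\int_{T_c(F)\backslash H}\varphi(h^{-1}yh)\,dh\,d\nu(c),
\]
where $y$ runs over representatives of the $H$-orbits above $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x_1,x_2)$ lie above a regular $c$.
The centralizer of $(x_1x_2)^n$ in $\Res_{K/F}\G$ is $\Res_{K/F}T_c$.
Each $x_i$ inverts $(x_1x_2)^n$, so by the definition of $T_c$ it acts on this centralizer as the Galois automorphism $\theta_i$.
This proves (1).
The argument applies to points with values in any $F$-algebra.

Over $\overline F$, the group $\Res_{K/F}\G$ is a product of copies of $\G$ indexed by the embeddings $\tau\colon K\to\overline F$.
Form a graph on these embeddings with an edge $\{\tau,\tau\theta_i\}$ for each $i$.
It is a cycle of length $2n$.
A geometric point of $X_1\times X_2$ assigns an element of $\G$ to each oriented edge, opposite orientations receiving inverse elements.
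The group acts by gauge transformations, and the holonomy at a vertex $\tau_0$ is the $\tau_0$-component of $(x_1x_2)^n$.

The self-dual measure on a finite extension of $F$ is the absolute value of the wedge product of the differentials of its embeddings.
Hence the measure on $G$ is defined by one copy of $\omega$ for each vertex, and that on $X_1\times X_2$ by one copy of $\omega$ for each edge.
We now trivialize along all edges but one.
This identifies the variety of pairs, together with its volume form, with the space induced from the conjugation action of $\G$ on $(\G,\omega)$.
Assertion (3) then follows from the Jacobian in Weyl's integration formula.

We also see that the fiber above $c$ is a homogeneous space of $\Res_{K/F}\G$ with stabilizer $T_c$.
If it has an $F$-point, Kneser's theorem shows that it has $|H^1(F,T_c)|$ rational orbits.
If $T_c$ is anisotropic, then $H^2(F,T_c)=0$ by Tate--Nakayama duality.
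The fiber is then dominated by a torsor under $\Res_{K/F}\G$ (\cite{Spr}), and this torsor is trivial.
This proves (2).
\end{proof}

\section{A trace formula for pairs of Galois involutions}\label{sec:TF}

We keep $\Pi$ and $f$ as in Section \ref{subsec:degrees}.

\begin{thm}\label{thm:TF}
We have
\[
\frac{d_{\theta_1}(\Pi)\,d_{\theta_2}(\Pi)}{d_1(\Pi)}
=\int_{\mfc^-_{\mathrm{an}}}\frac{1}{\vol T_c(F)}\sum_{y\mapsto c}\Theta_\Pi(y)\,d\nu(c),
\]
and the integral converges absolutely.
\end{thm}

Although $T_c(F)$ is compact in this formula, $T_c(E)$ need not be.
The elements $y$ are therefore not all elliptic, and the proof requires a truncation.

\subsection{Estimates}
The group $\tilde G$ acts by isometries on the building of $G$.
We fix a special vertex $o$ and put $|x|:=1+\mathrm{dist}(o,xo)$ for $x\in\tilde G$.
For regular $y\in G\theta$, we put
\[
f_y(g):=f(g^{-1}yg),\qquad R(y):=1+\bigl|\log|\Delta(Ny)|\bigr|.
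\]
Let $Z$ be the centralizer of $y$ in $G$, let $A$ be its maximal $F$-split subtorus, and put $\mfa:=X_*(A)\otimes\R$.
We give $\mfa$ the inner product defined by the Killing form.
Let $v\colon Z\to\mfa$ be the homomorphism with $|\alpha(a)|=e^{-\lan\alpha,v(a)\ran}$ for $a\in A$ and $\alpha\in X^*(A)$.

We use the following standard facts (\cite{HC}, \cite[Section 4]{Art91}; see \cite[Section 4]{Wal} for twisted groups).
Let $C\subset G\theta$ be compact.
\begin{itemize}
\item[(a)]
Every regular element of $C$ is conjugate to an element which lies in a fixed compact set and whose centralizer belongs to a fixed finite list.
\item[(b)]
For fixed $Z$ and $y\in C$, if $g^{-1}yg\in C$, then $g=ab$ with $a\in A$ and $|b|\ll R(y)$.
\item[(c)]
The normalized orbital integral $|\Delta(Ny)|\int_{Z\backslash G}|f_y|$ is bounded.
\end{itemize}
In (c), $|\Delta|$ is the square root of the normalized absolute value of $\Delta$ in $E$.

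The roots of $A$ in $G$ cut $\mfa$ into a fan $\Sigma$.
For $\xi\in\mfa$, let $Q_\xi$ be the parabolic subgroup whose unipotent radical $U_\xi$ has the roots $\alpha$ with $\lan\alpha,\xi\ran>0$.
The map $u\mapsto y^{-1}u^{-1}yu$ is a bijection of $U_\xi$ with constant Jacobian.
Thus supercuspidality gives
\begin{equation}\label{eq:cusp}
\int_{U_\xi}f_y(ug)\,du=0\qquad(\xi\neq0,\ g\in G).
\end{equation}

Put $\beta_\xi(g):=-\lan\xi,H_{Q_\xi}(g)\ran$, where $H_{Q_\xi}$ is the Iwasawa projection relative to $o$.
This function is left $U_\xi$-invariant, and it is linear in $\xi$ on each closed cone of $\Sigma$.
It satisfies $\beta_\xi(zg)=\lan\xi,v(z)\ran+\beta_\xi(g)$ for $z\in Z$.

By a \textit{congruence subgroup} we mean a Moy--Prasad subgroup $K_0$ of positive depth at a point of a fixed apartment of $A$.
Suppose that $a\in A$ satisfies $\lan\alpha,v(a)\ran\geq0$ for all roots $\alpha$ of $U_\xi$.
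The Iwahori factorization of $k\in K_0$ then gives $k'\in K_0$ such that
\begin{equation}\label{eq:beta}
\beta_\xi(kab)=\lan\xi,v(a)\ran+\beta_\xi(k'b)\qquad(b\in G).
\end{equation}

The next lemma is the twisted form of a result of Harish-Chandra.

\begin{lem}\label{lem:HC}
Let $K_0\subset G$ be a compact open subgroup, with measure of total mass $1$, and let $C\subset G\theta$ be compact.
For regular $y\in C$, the integral $\int_{K_0}f_y(kg)\,dk$ vanishes unless $|g|\ll R(y)$.
Moreover,
\begin{equation}\label{eq:HCformula}
\Theta_\Pi(y)=\int_G\int_{K_0}f_y(kg)\,dk\,dg.
\end{equation}
\end{lem}

\begin{proof}
Write $R=R(y)$.
By (a) and (b), we may assume that $Z$ is fixed, at the cost of replacing $K_0$ by a congruence subgroup of depth $\ll R$.
We may also assume that $f_y(g)\neq0$, so that $g=ab$ with $|b|\ll R$.
Suppose that $|g|/R$ is large, and choose a closed chamber of $\Sigma$ containing $v(a)$.
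It has an extremal ray $\xi$ such that $\lan\alpha,v(a)\ran\gg|g|$ for all roots $\alpha$ of $U_\xi$.

Let $k\in K_0$ satisfy $f_y(kg)\neq0$, and write $kg=a'b'$ as in (b).
By \eqref{eq:beta}, applied to the interior of the chamber, $\|v(a')-v(a)\|\ll R$.
On the other hand, (b) shows that $f_y(ub')\neq0$ with $u\in U_\xi$ forces $|u|\ll R$.
All such $u$ lie in $a'^{-1}(U_\xi\cap K_0)a'$.
Hence $\int_{U_\xi\cap K_0}f_y(ukg)\,du=0$ by \eqref{eq:cusp}.
This proves the first assertion.

The second follows by applying \eqref{eq:Schur} to $K_0$-conjugation invariant functions supported in the regular set.
\end{proof}

Let $A'$ be a split torus on which $\theta_1$ acts by inversion, and let $a\in A'$.
Among the finitely many parabolic subgroups defined by generic cocharacters of $A'$, there is one, say $Q$, on which $x\mapsto a^{-1}xa$ does not expand.
Since $\theta_1(Q)$ is opposite to $Q$, the product map $H\times Q\to G$ is submersive.
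Consequently, for any compact set $B\subset G$ and any open subgroup $K_1$, there is an open subgroup $K_0$ such that
\begin{equation}\label{eq:wave}
K_0\,g\subset(H\cap K_1)\,g\,K_1\qquad(g\in A'B).
\end{equation}

For regular $y\in\mathcal Y$, we write $T=T_{Ny}$ and put
\[
\Phi_y(g):=\int_{T(F)\backslash H}f_y(hg)\,dh.
\]
Let $\kappa_\lambda$ be the characteristic function of the set of $g$ with $|g^{-1}\theta_1g|\leq\lambda$.
It is left $H$-invariant, and its support is compact modulo $H$.

\begin{lem}\label{lem:bound}
Uniformly in $y$, we have $\Phi_y(g)=0$ unless $|g^{-1}\theta_1g|\ll R(y)$, and
\[
\int_{H\backslash G}|\Phi_y(g)|\,dg\ll R(y)^{\mathrm{rk}\,\G}\,|\Delta(Ny)|^{-1}.
\]
\end{lem}

\begin{proof}
By the polar decomposition of Benoist--Oh (\cite{BO}), $G$ is a finite union of sets $HA'B$, with $A'$ as above and $B$ compact.
So we may assume that $g=ab\in A'B$.

Suppose that $y'\in\mathcal Y$ satisfies $f_{y'}(g)\neq0$.
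Then $y'$ moves $ao$ by a bounded amount.
Since $\theta_1y'\theta_1=y'^{-1}$, it also moves $a^{-1}o$ by a bounded amount.
The displacement function of an isometry of the building is convex, so $y'$ lies in a fixed compact set.

Take $Q$ as above and a small compact open subgroup $K_1$, independent of $g$ and $y'$.
Then $f_{y'}(hxg)=f_{y'}(hg)$ for $h\in H$ and $x\in Q\cap K_1$.
By submersivity,
\[
\int_{H\cap K_1}f_{y'}(hg)\,dh=\int_G\varphi(k)f_{y'}(kg)\,dk
\]
for one of finitely many functions $\varphi\in C_c^\infty(G)$.
By Lemma \ref{lem:HC}, this vanishes unless $|g|\ll R(y')$.
Integrating over the $H$-orbit of $y$ gives the first assertion.

Write $\mfa=\mfa^+\oplus\mfa^-$ for the eigenspaces of $\theta_1$, and $\pr$ for the projection to $\mfa^-$.
The map $\pr\circ v$ is proper on $T(F)\backslash Z$, and its image is a lattice $\mathcal L$.
Suppose that $\kappa_\lambda(g)=\kappa_\lambda(zg)=1$ with $z\in Z$.
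Then $\theta_1(z)^{-1}z$ moves $go$ by at most $2\lambda$, so $\|\pr v(z)\|\ll\lambda$.
Hence
\[
\int_{T(F)\backslash Z}\kappa_\lambda(zg)\,dz\ll\lambda^{\mathrm{rk}\,\G}
\]
uniformly in $g$.
It is also uniform in $y$, since only finitely many tori $T$ occur up to isomorphism.
We take $\lambda$ to be a large multiple of $R(y)$ and conclude by (c).
\end{proof}

\subsection{The contribution of one orbit}

\begin{prop}\label{prop:orbit}
Let $y\in\mathcal Y$ be regular.
Then $\int_{H\backslash G}\Phi_y(g)\,dg$ equals $\Theta_\Pi(y)/\vol T(F)$ if $T$ is anisotropic, and $0$ otherwise.
\end{prop}

\begin{proof}
In this proof $y$ is fixed, and $\lambda$ is large in terms of $y$.
By Lemma \ref{lem:bound}, the integral equals $\int_{T(F)\backslash G}f_y\kappa_\lambda$.
Let $A^-\subset A$ be the subtorus corresponding to $\mfa^-$.
The support of $f_y$ lies in $T(F)A^-B$ for some compact set $B$.
Note that $T$ is anisotropic if and only if $\mfa^+=0$.

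Suppose first that $T$ is anisotropic.
By \eqref{eq:wave}, there is $K_0$ such that $\kappa_\lambda$ is constant on each coset $K_0g$ meeting the support of $f_y$, for every $\lambda$.
We may therefore replace $f_y$ by its $K_0$-average, and \eqref{eq:HCformula} gives the result.

Now suppose that $\mfa^+\neq0$.
We proceed in three steps.

\textit{Step 1: a second truncation.}
Let $\rho_\xi$ be the sum of the roots of $U_\xi$, viewed in the real span of the central cocharacters of the Levi subgroup of $Q_\xi$.
It is fixed by $y$, so it lies in $\mfa$.
It pairs positively with every root of $U_\xi$.
For $\xi\in\mfa^-$ we have $\theta_1\rho_\xi=\rho_{-\xi}=-\rho_\xi$, so that $\rho_\xi\in\mfa^-$.
The function $\mu(\xi):=\lan\rho_\xi,\xi\ran$ is the support function of a polytope $\mathcal P\subset\mfa$ with normal fan $\Sigma$.
The vertices of $\pr\mathcal P$ are the $\rho_\xi$ with $\xi$ generic in $\mfa^-$.

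Let $\kappa'_\lambda$ be the characteristic function of the set of $g$ such that
\begin{equation}\label{eq:ineq}
\beta_\xi(g)\leq\lambda\mu(\xi)\qquad\text{for all }\xi\in\mfa^-.
\end{equation}
It is left $T(F)$-invariant.
It suffices to impose \eqref{eq:ineq} on the finitely many rays of the fan $\Sigma\cap\mfa^-$.

\textit{Step 2: the two truncations give the same integral.}
Let $\mathrm{mid}(g)$ be the midpoint of $go$ and $\theta_1go$.
This map is $H$-equivariant and is bounded on $A^-B$.
Composing it with a suitable function of bounded support, we obtain a function $\eta$ on $G$ such that $\int_{T(F)}\eta(tg)\,dt=1$ on the support of $f_y$.
The support of $\eta f_y$ lies in $A^-B'$ for a compact set $B'$.
By \eqref{eq:wave}, there is a small congruence subgroup $K_0$, independent of $\lambda$, such that $\eta$ and $\kappa_\lambda$ are constant on $K_0g$ for all $g\in A^-B'$.

We claim that $\kappa'_\lambda(kg)=\kappa'_\lambda(g)$ whenever $k\in K_0$ and both $g=ab$ and $kg=a'b'$ lie in $A^-B'$.
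By \eqref{eq:beta}, $v(a')-v(a)$ is bounded.
Thus, for each ray $\xi$, both $\beta_\xi(g)$ and $\beta_\xi(kg)$ equal $\lan\xi,v(a)\ran+O(1)$.
If one of the inequalities \eqref{eq:ineq} fails by more than $O(1)$, then it fails for both elements.
Otherwise only the rays with $\lan\xi,v(a)\ran=\lambda\mu(\xi)+O(1)$ matter.
For such a ray, $v(a)/\lambda$ is close to the face of $\pr\mathcal P$ defined by $\xi$.
Every root of $U_\xi$ is positive on this face, since it is positive at its vertices.
So \eqref{eq:beta} applies, and it gives $\beta_\xi(kg)=\beta_\xi(g)$ because $K_0$ is small.
This proves the claim.

Now let $g$ lie in the support of $f_y\eta(\kappa_\lambda-\kappa'_\lambda)$.
Then $\eta(\kappa_\lambda-\kappa'_\lambda)$ is constant on the intersection of $K_0g$ with the support of $f_y$.
Moreover $|g|$ is large, since both truncations equal $1$ on any given compact set once $\lambda$ is large.
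By Lemma \ref{lem:HC}, the integral over $K_0g$ vanishes.
Therefore
\[
\int_{T(F)\backslash G}f_y\kappa_\lambda=\int_{T(F)\backslash G}f_y\kappa'_\lambda.
\]

\textit{Step 3: vanishing.}
The support of $f_y$ is compact modulo $Z$.
So, for $g$ in this support, $\xi\mapsto\lambda\mu(\xi)-\beta_\xi(g)$ is the support function of a polytope $\mathcal P(g)\subset\mfa$ with normal fan $\Sigma$.
Up to a constant factor, the last integral is
\[
\int_{Z\backslash G}f_y(g)\,\#\bigl(\mathcal L\cap\pr\mathcal P(g)\bigr)\,dg.
\]
We decompose the projection as in Arthur's descent formula (\cite{Art88}).
Choose $\zeta\in\mfa^+$ in general position with respect to $\Sigma$.
On each fiber of $\mathcal P(g)\to\pr\mathcal P(g)$, the form $\lan\zeta,\cdot\ran$ has a unique maximum.
A point is such a maximum exactly when its normal cone meets $\zeta+\mfa^-$.
Hence $\pr\mathcal P(g)$ is the disjoint union of the projections of the open faces whose closed normal cones meet $\zeta+\mfa^-$.
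This set of cones is independent of $g$, and it does not contain $\{0\}$.

Take one of these cones, with interior point $\xi$, and count the points of $\mathcal L$ in the corresponding projection.
The count is $Z$-invariant.
It depends only on the values $\beta_{\xi'}(g)$ for $\xi'$ in the open chambers adjacent to $\xi$, so it is also $U_\xi$-invariant.
By \eqref{eq:cusp} and the Iwasawa decomposition, its integral against $f_y$ is zero.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:TF} and \ref{thm:intro-Brauer}}

\begin{proof}[Proof of Theorem \ref{thm:TF}]
The form $(w,w')\mapsto\int_{X_i}\lan\Pi(x)w,w'\ran\,dx$ is $\tilde G$-invariant.
By \eqref{eq:f}, it is $d_{\theta_i}(\Pi)/d_1(\Pi)$ times the inner product.
Hence, as iterated integrals,
\[
\frac{d_{\theta_1}(\Pi)d_{\theta_2}(\Pi)}{d_1(\Pi)}
=\int_{X_1}\int_{X_2}f(x_1x_2)\,dx_2\,dx_1
=\int_{H\backslash G}\int_{\mfc^-(F)}\sum_{y\mapsto c}\Phi_y(g)\,d\nu(c)\,dg,
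\]
where we used Proposition \ref{prop:orbits} (3).
Only a bounded set of $c$ contributes, and the number of orbits above $c$ is bounded.
The regular part of $\mfc^-(F)$ is covered by finitely many $F$-forms of the maximal torus.
On each of them $|\Delta|^{-1}\nu$ pulls back to a Haar measure, for which every power of $\log|\Delta|$ is locally integrable.
By Lemma \ref{lem:bound}, we may therefore interchange the two integrals.
Proposition \ref{prop:orbit} finishes the proof.
\end{proof}

For a stable class function $\Theta$ on $\G(E)$, we put
\[
I_E(\Theta):=\int_{\mfc^-_{\mathrm{an}}}\frac{|H^1(F,T_c)|}{\vol T_c(F)}\,\Theta(c)\,d\nu(c).
\]
By Proposition \ref{prop:orbits} (2), this is the value of the right-hand side of Theorem \ref{thm:TF} on $\Theta\circ N$, for every choice of $K$.

\begin{proof}[Proof of Theorem \ref{thm:intro-Brauer}]
Take $E=E_3$, with nontrivial automorphism $\sigma$.
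The norm of $\exp(Y)\sigma_i$ is the class of $\exp(2Y)$.
Hence Lemma \ref{lem:const}, applied to both sides of the character identities, gives $d_{\sigma_i}(\Pi)=d(\pi_i)$ and $d_\sigma(\pi_3)=d(\pi)$.
Theorem \ref{thm:TF} for $K$ and for $E$ now gives
\[
\frac{d(\pi_1)d(\pi_2)}{d(\Pi)}=I_E(\Theta_{\pi_3})=\frac{d(\pi)^2}{d(\pi_3)}.\qedhere
\]
\end{proof}

\section{Formal degrees of $L$-packets under base change}\label{sec:BC}

\subsection{The local Langlands correspondence}
We write $\phi_L$ for the restriction of a parameter $\phi$ to $W_L$.
Let $K/F$ be abelian with group $\Gamma$, and let $\phi$ be a supercuspidal parameter over $K$ which extends to $W_F$.
Let $\tilde S_\phi$ be the normalizer of the graph of $\phi$ in $\hat\G\times W_F$, modulo this graph.
It is an extension of $\Gamma$ by $S_\phi$.
Its splittings over a subgroup $\Gamma'$ correspond to the extensions of $\phi$ to the Weil group of $K^{\Gamma'}$.
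In particular, if $s$ lies above an element $\sigma$ of order $n$ and $s^n=1$, then $s$ defines a supercuspidal parameter $\phi^s$ over $K^\sigma$.

\begin{hyp}\label{hyp}
Over each $p$-adic field, each supercuspidal parameter $\phi$ has irreducible supercuspidal representations $\pi_{\phi,\rho}$ attached to it, for $\rho\in\Irr(S_\phi)$.
This is compatible with conjugation of $\phi$ and with isomorphisms of fields, and
\[
S\Theta_\phi:=\sum_\rho\dim\rho\cdot\Theta_{\pi_{\phi,\rho}}
\]
is stable.
Moreover, for $K/F$ and $\phi$ as above and $\rho\in\Irr(\tilde S_\phi)$, there is an irreducible supercuspidal representation $\Pi_\rho$ of $\G(K)\rtimes\Gamma$, equal to $\pi_{\phi,\rho}$ when $K=F$, such that
\[
\Theta_{\Pi_\rho}=\frac1{|S_\phi|}\sum_{s\mapsto\sigma}\tr\rho(s)\,\Theta^s
\]
on the regular set of each coset $\G(K)\sigma$.
Here the class functions $\Theta^s$ are independent of $\rho$ and, $n$ being the order of $\sigma$, they satisfy:
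\begin{enumerate}
\item if $s^n=1$, then $\Theta^s=S\Theta_{\phi^s}\circ N$;
\item if $s^n\neq1$, then the sum of $\Theta^s$ over the conjugacy classes in any elliptic stable class is zero.
\end{enumerate}
\end{hyp}

\begin{rem}
This is part of what the local Langlands conjecture for the disconnected group $(\Res_{K/F}\G)\rtimes\Gamma$ predicts (\cite{Kal}).
There, $\Theta^s$ is the transfer of a stable character from a twisted endoscopic group whose dual is the connected centralizer of $s^n$ in $\hat\G$.
If $s^n=1$, this group is $\G$ and the transfer is stable base change.
Otherwise the transfer factors vary in an elliptic stable class by a nontrivial character.
We use the hypothesis only when $K/F$ is trivial, quadratic, biquadratic, or unramified of prime degree.
\end{rem}

We assume Hypothesis \ref{hyp} from now on, and put
\[
D(\phi):=\sum_\rho\dim\rho\cdot d(\pi_{\phi,\rho})>0.
\]

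\begin{lem}\label{lem:dsigma}
In the situation of Hypothesis \ref{hyp}, we have
\[
d_\sigma(\Pi_\rho)=\frac1{|S_\phi|}\sum_{s\mapsto\sigma,\ s^n=1}\tr\rho(s)\,D(\phi^s).
\]
\end{lem}

\begin{proof}
Take $Y$ as in Lemma \ref{lem:const}, with centralizer $T$.
The rational classes in the stable class of $Y$ are indexed by $H^1(K^\sigma,T)$.
For large $j$, they correspond bijectively to the classes in the stable class of $\exp(\varpi^{2j}Y)\sigma$.
We average $\Theta_{\Pi_\rho}$ over these classes.
The result is
\[
\frac1{|S_\phi|}\sum_{s\mapsto\sigma,\ s^n=1}\tr\rho(s)\,S\Theta_{\phi^s}(\exp(n\varpi^{2j}Y)).
\]
It remains to compare constant terms by Lemma \ref{lem:const}.
\end{proof}

For $K=F$ the lemma reads $d(\pi_{\phi,\rho})=\dim\rho\cdot D(\phi)/|S_\phi|$.
Thus \eqref{eq:HII} is equivalent to $D(\phi)=\gamma(\phi)$.

\subsection{Biquadratic extensions}

\begin{thm}\label{thm:Brauer}
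Let $K/F$ be biquadratic, with quadratic subfields $E_1$, $E_2$ and $E$.
Let $\phi$ be a parameter over $F$ such that $\phi_K$ is supercuspidal.
Then
\[
\sum_{\phi'}\frac{D(\phi')^2}{D(\phi_E)}
=\sum_{\phi'}\frac{D(\phi'_{E_1})\,D(\phi'_{E_2})}{D(\phi_K)},
\]
where $\phi'$ runs over the homomorphisms $W_F\to\hat\G$ extending $\phi_E$.
\end{thm}

\begin{proof}
Write $S\subset\tilde S$ for the groups attached to $\phi_K$.
For $i=1,2$, we put
\[
a_i:=\sum_{s\mapsto\theta_i,\ s^2=1}D((\phi_K)^s)\,s\in\C[\tilde S].
\]
These elements are central.
By Lemma \ref{lem:dsigma}, the left-hand side of Theorem \ref{thm:TF} for $\Pi_\rho$ is $\tr\rho(a_1a_2)/(|S|\,D(\phi_K))$.

Let $s_0\in\tilde S$ be the element above $\theta$ which defines $\phi_E$.
Since $\phi_E$ extends to $W_F$, every $\tilde S$-conjugate of $s_0$ defines a parameter conjugate to $\phi_E$.
By the orthogonality relations,
\[
\sum_{\rho\in\Irr(\tilde S)}\tr\rho(s_0^{-1})\,\Theta_{\Pi_\rho}=|\Gamma|\cdot S\Theta_{\phi_E}\circ N
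\quad\text{on }\G(K)\theta.
\]
We form the same linear combination of the identities of Theorem \ref{thm:TF}.
It shows that $I_E(S\Theta_{\phi_E})$ is the coefficient of $s_0$ in $a_1a_2/D(\phi_K)$.
The pairs of involutions $(s_1,s_2)$ above $(\theta_1,\theta_2)$ with $s_1s_2=s_0$ are the splittings over $\Gamma$ through $s_0$.
They correspond to the extensions $\phi'$.
Hence $I_E(S\Theta_{\phi_E})$ is the right-hand side of the assertion.

The same computation with $E$ in place of $K$, and so with $s_0=1$, shows that it is also the left-hand side.
\end{proof}

\begin{cor}\label{cor:sum}
In Theorem \ref{thm:Brauer}, suppose that $D=\gamma$ for the restrictions of all the $\phi'$ to $E_1$, $E_2$, $E$ and $K$.
Then $\sum_{\phi'}\bigl(D(\phi')^2-\gamma(\phi')^2\bigr)=0$.
\end{cor}

\begin{proof}
We have $\Ind_K^F1\oplus1\oplus1\cong\Ind_{E_1}^F1\oplus\Ind_{E_2}^F1\oplus\Ind_E^F1$, and Langlands constants have absolute value $1$.
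Hence $\gamma(\phi'_K)\gamma(\phi')^2=\gamma(\phi'_{E_1})\gamma(\phi'_{E_2})\gamma(\phi'_E)$ for each $\phi'$.
\end{proof}

\subsection{Unramified extensions}\label{subsec:unram}
Let $F_\ell$ be the unramified extension of $F$ of degree $\ell$.

\begin{prop}\label{prop:unram}
Let $\phi$ be a supercuspidal parameter over $F$.
If $D(\phi_{F_\ell})=\gamma(\phi_{F_\ell})$ for all large primes $\ell$, then $D(\phi)=\gamma(\phi)$.
\end{prop}

\begin{proof}
We take $\psi$ of level $0$ and write $q=q_F$.
Let $\ell$ be a large prime congruent to $1$ modulo $4p\,|\phi(W_F)|$.
Put $K=F_\ell$, and let $\sigma$ generate $\Gamma$.
Then $\phi_K$ has the same image as $\phi$, and $\tilde S_{\phi_K}=S_\phi\times\Gamma$.
Let $\Pi$ correspond to the trivial character of this group.
Since $\ell\nmid|S_\phi|$, Lemma \ref{lem:dsigma} gives
\[
d_1(\Pi)=D(\phi_K)/|S_\phi|,\qquad d_\sigma(\Pi)=D(\phi)/|S_\phi|.
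\]

The Schneider--Stuhler resolution of $\Pi$ (\cite{SS}) is $\tilde G$-equivariant.
Its terms are compactly induced from finite-dimensional representations $V_P$ of the groups $P\rtimes\Gamma$, where $P$ runs over the standard parahoric subgroups of $G$.
These terms and $\Pi$ are finitely generated projective modules.
Their Hattori--Stallings ranks are therefore related by the alternating sum.
In other words, $f$ and $\sum_P\pm\vol(P)^{-1}\tr(\cdot\mid V_P)$ have the same image under every $\tilde G$-invariant distribution.
By Lang's theorem, $X_\tau\cap P\tau$ is a single $P$-orbit.
Hence
\[
d_\tau(\Pi)=\sum_P\pm\frac{\tr(\tau\mid V_P)}{\vol(P^\tau)}\qquad(\tau=1,\sigma).
\]

For $L=F,K$, let $I_L^+$ be the pro-$p$ Iwahori subgroup, and put
\[
x_L:=\vol(I_L^+)D(\phi_L),\qquad y_L:=\vol(I_L^+)\gamma(\phi_L).
\]
The indices $[P^\sigma:I_F^+]$ and $[P:I_K^+]$ are the values of one integral polynomial at $q$ and at $q^\ell$.
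So they are congruent modulo $\ell$, and they are prime to $\ell$.
Also $\tr(\sigma\mid V_P)\equiv\dim V_P$ modulo any prime $\mathfrak l$ of $\overline\Q$ above $\ell$.
Thus $x_F$ and $x_K$ are algebraic and congruent modulo $\mathfrak l$.

Let $a$ be the Artin conductor of $\Ad\circ\phi$, and let $\mathrm{Fr}$ be the action of Frobenius on its inertia invariants.
By the choice of $\ell$, both are the same for $F$ and $K$, and
\[
y_L=q_L^{(a-\dim\G-\mathrm{rk}\,\G)/2}\,\frac{\det(1-\mathrm{Fr})}{\det(1-q_L^{-1}\mathrm{Fr})}.
\]
Since $q^{\ell/2}\equiv q^{1/2}$, we have $y_K\equiv y_F$ modulo $\mathfrak l$.
By assumption $x_K=y_K$.
So the algebraic number $x_F-y_F$ is divisible by primes above infinitely many $\ell$, and it must vanish.
\end{proof}

\section{Reduction to characteristic two}\label{sec:red}

\subsection{Separating the extensions of a parameter}

\begin{lem}\label{lem:Radon}
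Let $S$ be a finite group whose elementary abelian $2$-subgroups have rank at most $r$, and let $V=(\Z/2)^{2r+1}$.
Let $\varepsilon\colon\Hom(V,S)\to\C$ be a function.
Suppose that, for every subgroup $V'$ of index $2$, the sum of $\varepsilon$ over each fiber of the restriction map to $\Hom(V',S)$ is zero.
Then $\varepsilon=0$.
\end{lem}

\begin{proof}
We show that $\varepsilon(u)=0$ by descending induction on the image $A$ of $u$.
Choose $V_0\subset V$ mapping isomorphically onto $A$, and put $\Xi_0=\Hom(V/V_0,\Z/2)$.
Then $\dim\Xi_0>\dim A$.

Let $u'\in u\cdot(\Xi_0\otimes A)$ and $0\neq\chi\in\Xi_0$.
The image of any extension of $u'|_{\ker\chi}$ contains $A$.
The extensions with image exactly $A$ form the coset $u'\cdot(\chi\otimes A)$, and $\varepsilon$ vanishes on the others by induction.
So the function $z\mapsto\varepsilon(uz)$ on $\Xi_0\otimes A$ has sum zero over each coset of each $\chi\otimes A$.
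Since $\dim\Xi_0>\dim A$, every character of $\Xi_0\otimes A$ is trivial on some $\chi\otimes A$ with $\chi\neq0$.
All Fourier coefficients of this function therefore vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:intro-main}}
Let $p=2$ and assume $(\ast)$.
Let $\Lambda_0\subset\hat\G$ be the image of the given parameter and $S$ its centralizer.
We put $\Lambda:=\Lambda_0S$, a finite group, and take $r\geq1$ as in Lemma \ref{lem:Radon}.
By Proposition \ref{prop:unram}, we may assume that the residue field has cardinality $q\geq2^{2r+1}|\Lambda|$.

Let $\mathcal C$ be the class of pairs $(L,\phi)$, where $L$ is a dyadic field with $q_L=q$ and $\phi$ is a parameter over $L$ with
\[
\Lambda_0\subset\phi(W_L)\subset\Lambda.
\]
These parameters are supercuspidal, with $S_\phi\subset S$.
We prove that $D=\gamma$ on all of $\mathcal C$.

Let $(L,\phi)\in\mathcal C$ have depth $x$, and let $t$ be an odd integer with $0<t<2e_L$.
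Among the quadratic characters of $W_L$ of Swan conductor at most $t$, those of Swan conductor less than $t$ form a subgroup of index $q$.
Take a complement to this subgroup.
At most $|\Lambda|$ quadratic characters factor through $\phi$.
So the complement contains a subgroup $\Xi$ of rank $2r+1$ in which no nontrivial character factors through $\phi$.

Let $M/L$ be the extension cut out by $\Xi$, and put $V=\Gal(M/L)$.
It is totally ramified with the single break $t$, and $\phi(W_M)=\phi(W_L)$.
It follows that the parameters over $L$ which agree with $\phi$ on $W_M$ are exactly the products $\phi u$ with $u\in\Hom(V,S_\phi)$.

By a \textit{successor} of $(L,\phi)$ we mean a pair $(L',(\phi u)_{L'})$, where $L'\subset M$ has degree $n\in\{2,4\}$ over $L$.
Each successor belongs to $\mathcal C$.
By the formula for the Herbrand function of $L'/L$, it satisfies
\begin{equation}\label{eq:depth}
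e_{L'}=ne_L,\qquad \mathrm{depth}\,(\phi u)_{L'}\leq t+n\max(x-t,0).
\end{equation}

Suppose that $D=\gamma$ for all successors.
Every quadratic subextension of $M/L$ lies in a biquadratic one.
So Corollary \ref{cor:sum} shows that
\[
\varepsilon(u):=D(\phi u)^2-\gamma(\phi u)^2
\]
satisfies the assumption of Lemma \ref{lem:Radon}.
Hence $D(\phi)=\gamma(\phi)$.

It remains to check that iterated successors eventually fall under $(\ast)$.
Suppose first that $x\leq2e_L-1$.
We take $t=2e_L-1$ and keep this same $t$ at every later step.
By \eqref{eq:depth}, the depth stays at most $t$, while the ramification index at least doubles at each step.
After finitely many steps it exceeds $e(q,t)$, and $(\ast)$ applies.

Suppose next that $x>2e_L-1$.
We again take $t=2e_L-1$.
By \eqref{eq:depth}, the ratio of the depth to the ramification index drops by at least $(1-1/n)t/e_L\geq1/2$.
Thus finitely many steps bring us to the first case.
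This completes the proof.
\qed

\subsection{Close local fields}
Let $F'=\F_q(\!(t)\!)$ with $q$ even, and let $L$ be a dyadic field with $q_L=q$.
Let $K_{m'}$ denote the principal congruence subgroup of level $m'$.
When $e_L$ is large in terms of $m'$, we have
\begin{itemize}
\item Deligne's isomorphism $W_L/W_L^{m'}\cong W_{F'}/W_{F'}^{m'}$, which preserves the ramification filtration and Frobenius (\cite{Del}), and
\item Kazhdan's isomorphism $\mathcal H(\G(L),K_{m'})\cong\mathcal H(\G(F'),K_{m'})$, which matches the bases of double cosets (\cite{Kaz}).
\end{itemize}
Suppose that supercuspidal packets are also given over the fields $F'$.
We call the correspondence \textit{compatible with close fields} if, for each $q$ and $m$, there is $m'>m$ with the following property.
For large $e_L$, if $\phi$ and $\phi'$ have depth at most $m$ and correspond under Deligne's isomorphism, then $\pi_{\phi,\rho}$ and $\pi_{\phi',\rho}$ have nonzero $K_{m'}$-invariants which correspond under Kazhdan's isomorphism.
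For a result of this type for the semisimple correspondence of Fargues--Scholze, see \cite{LH}.

\begin{cor}\label{cor:char2}
Assume Hypothesis \ref{hyp} for $p=2$ and compatibility with close fields.
Then \eqref{eq:HII} holds for all supercuspidal parameters of $\G$ over all finite extensions of $\Q_2$ if and only if it holds for all supercuspidal parameters of $\G$ over all local fields of characteristic $2$.
\end{cor}

\begin{proof}
We use additive characters of level $0$.
Deligne's isomorphism preserves $S_\phi$, Artin conductors and $L$-factors, hence also $\gamma(\phi)$.
In the central idempotent of $\mathcal H(\G(L),K_{m'})$ attached to a supercuspidal representation $\pi$, the coefficient of the unit element is $\vol(K_{m'})\,d(\pi)\dim\pi^{K_{m'}}$.
Moreover $\vol(K_{m'})=q^{-m'\dim\G}$ over both fields.
So Kazhdan's isomorphism preserves formal degrees.
Thus $(\ast)$ is equivalent to the conjecture in characteristic $2$, and Theorem \ref{thm:intro-main} applies.
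\end{proof}

\begin{thebibliography}{Art91}

\bibitem[AK26]{AK}
Anantha Krishna B, \emph{The formal degree conjecture for groups over local function fields}, arXiv:2605.26031, 2026.

\bibitem[Art88]{Art88}
J.~Arthur, \emph{The invariant trace formula. I. Local theory}, J. Amer. Math. Soc. \textbf{1} (1988), 323--383.

\bibitem[Art91]{Art91}
\bysame, \emph{A local trace formula}, Publ. Math. IH\'ES \textbf{73} (1991), 5--96.

\bibitem[BO07]{BO}
Y.~Benoist and H.~Oh, \emph{Polar decomposition for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2007), no.~24, Art. ID rnm121.

\bibitem[BP18]{BP18}
R.~Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. \textbf{214} (2018), 437--521.

\bibitem[BP21]{BP21}
\bysame, \emph{Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups}, Invent. Math. \textbf{225} (2021), 159--297.

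\bibitem[BP25]{BP25}
\bysame, \emph{The Hiraga--Ichino--Ikeda conjecture on formal degrees for classical groups}, arXiv:2508.08470, 2025.

\bibitem[Clo87]{Clo}
L.~Clozel, \emph{Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. \textbf{39} (1987), 149--167.

\bibitem[CY01]{CY}
C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor} (with an appendix by E.~de Shalit), Ann. of Math. (2) \textbf{154} (2001), 347--382.

\bibitem[Del84]{Del}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, pp.~119--157.

\bibitem[GW14]{GW}
J.~R. Getz and E.~Wambach, \emph{Twisted relative trace formulae with a view towards unitary groups}, Amer. J. Math. \textbf{136} (2014), 1--58.

\bibitem[HC70]{HC}
Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, Notes by G.~van Dijk, Lecture Notes in Mathematics, vol.~162, Springer, 1970.

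\bibitem[HII08]{HII}
K.~Hiraga, A.~Ichino, and T.~Ikeda, \emph{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. \textbf{21} (2008), 283--304; correction, ibid., 1211--1213.

\bibitem[HO22]{HO}
G.~Henniart and M.~Oi, \emph{Simple supercuspidal $L$-packets of symplectic groups over dyadic fields}, arXiv preprint, 2022.

\bibitem[ILM17]{ILM}
A.~Ichino, E.~Lapid, and Z.~Mao, \emph{On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. \textbf{166} (2017), 1301--1348.

\bibitem[Kal22]{Kal}
T.~Kaletha, \emph{On the local Langlands conjectures for disconnected groups}, arXiv preprint, 2022.

\bibitem[Kaz86]{Kaz}
D.~Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. \textbf{47} (1986), 175--179.

\bibitem[LH24]{LH}
S.~D. Li-Huerta, \emph{Close fields and the local Langlands correspondence}, arXiv preprint, 2024.

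\bibitem[Rog81]{Rog}
J.~D. Rogawski, \emph{An application of the building to orbital integrals}, Compositio Math. \textbf{42} (1981), 417--423.

\bibitem[Sch24]{Sch}
D.~Schwein, \emph{Formal degree of regular supercuspidals}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Spr66]{Spr}
T.~A. Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, Proc. Sympos. Pure Math., vol.~9, Amer. Math. Soc., 1966, pp.~164--182.

\bibitem[SS97]{SS}
P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997), 97--191.

\bibitem[Tak26]{Tak}
Y.~Takanashi, \emph{On the Hiraga--Ichino--Ikeda conjecture on formal degrees for $\mathrm{G}_2$}, arXiv:2609.19430, 2026.

\bibitem[Wal18]{Wal}
J.-L. Waldspurger, \emph{La formule des traces locale tordue}, in C.~M{\oe}glin and J.-L. Waldspurger, Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1198.

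\end{thebibliography}
\end{document}
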